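\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Reconstruction of the White Dwarf --- White Dwarf galactic distribution from the cyclic spectra of the LISA data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LISA (Laser Interferometer Space Antenna) will see the unresolved white-dwarf binaries of our Galaxy as a cyclostationary background, whose cyclic spectra of non-zero order are free of stationary noise. These spectra are known to constrain the lowest multipoles of the sky, or a few parameters of a Galactic model. We prove that they determine the whole distribution. We use the standard rigid adiabatic response, to all orders in the armlength, and a sky distribution that is independent of frequency and produces a modulation at long wavelengths. The spectrum of the binaries, the stationary noise and any isotropic background are unknown and arbitrary. We find that the cyclic spectra in any frequency band fix every multipole of the sky except the monopole, up to a common factor. If the Galaxy is symmetric about its known axis, they also fix the monopole, the spectrum and the three-dimensional density of the binaries. The Galactic part of the ordinary spectrum is then determined without a noise model or a Galactic template, and we give a closed-form approximation to it at long wavelengths. We also show that a single frequency never determines the sky, and that the high multipoles, although identifiable, are factorially suppressed.
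\end{abstract}

\section{Introduction}
\label{intro}

LISA is a triangular array of three spacecraft that will observe gravitational waves at millihertz frequencies. The plane of the triangle is inclined by $60^\circ$ to the ecliptic. In one year its normal circles the ecliptic pole while the triangle turns in the opposite sense within its plane, so that the antenna pattern scans the sky.

In the lower part of the band the data will contain a background from unresolved white dwarf --- white dwarf (WD-WD) binaries in the Galaxy \cite{HBW90,NYP01}. Edlund, Tinto, Kr\'olak and Nelemans \cite{E1,E2} simulated it for an axially symmetric population and identified it as a cyclostationary process. They noted that stationary noise does not enter its cyclic spectra of non-zero order, and concluded that LISA can use these spectra to infer properties of the distribution of the binaries. How to recover the distribution itself was left open.

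Here we show that the distribution is uniquely determined. We keep the structural assumptions of \cite{E1}, but replace its disc model by an arbitrary axially symmetric density and leave the spectrum and the noise unspecified. Provided the background is modulated at long wavelengths, as found in \cite{E1}, the cyclic auto- and cross-spectra of non-zero order in any frequency band determine both the density and the spectrum (Theorem \ref{main}). Without axial symmetry they still determine the sky distribution, up to normalization and an isotropic term (Theorem \ref{sky}). These are exact statements about the ensemble-averaged data of an idealized instrument. They are not sensitivity forecasts.

Section \ref{response} derives the parts of the LISA response that we need, and Section \ref{population} relates the cyclic spectra to the population. We solve for the sky distribution in Section \ref{inversion} and for the density in Section \ref{density}. Section \ref{analysis} gives consequences for data analysis and the limits of the reconstruction.

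The annual modulation was first studied by Giampieri and Polnarev \cite{GP97}, and its use for map making goes back to \cite{UV01,C01}. Seto and Cooray \cite{SC04} showed that at long wavelengths it gives the multipoles $l=0,2,4$, apart from a degeneracy between the monopole and the zonal quadrupole. The work closest to ours is that of Kudoh and Taruya \cite{KT05,TK05}. They found the selection rules of the response and reconstructed $l\le5$ for a known spectral shape. They also remarked that the next order in frequency could in principle break the degeneracy. The idea of inverting order by order in frequency is theirs. We prove that this inversion can be continued to every order, and that it needs neither the spectral shape nor the zero-order spectra.

Later analyses reconstruct maps of finite resolution numerically \cite{T06,Co20,Ba21,Bar22}, or use templates and parametric models \cite{AC14,BML20,CRM24,Po24}. Most recently, Mathur and Cornish \cite{MC26} computed the modulation to second order in the armlength and gave a Fisher forecast for a disc-and-bulge model. Zhou and Li \cite{ZL26} obtained the response analytically at arbitrary multipole order, leaving aside whether it distinguishes different skies. To our knowledge, uniqueness has not been shown before for either the full sky or the density.

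\section{The LISA response to an unpolarized background}
\label{response}

We treat LISA as a rigid equilateral triangle of side $L$, set the speed of light to one, and write $x=2\pi fL$. Identify the plane of the triangle with the complex plane, let $\omega=e^{2\pi i/3}$, and read spacecraft and arm indices modulo 3. In units of $L$ the spacecraft are at $p_j=i\omega^j/\sqrt3$. The arm opposite spacecraft $a$ has direction $u_a=p_{a+2}-p_{a+1}=\omega^a$ and midpoint $-p_a/2$. For a source in the direction $n=(\theta,\phi)$ of the detector frame, put
\[
v=\cos\theta,\qquad \zeta=\sin\theta\,e^{i\phi},\qquad \psi_a=\phi-2\pi a/3,
\]
\begin{equation}
c_a=n\cdot u_a=\tfrac12(\omega^{-a}\zeta+\omega^a\bar\zeta),\qquad
b_a=-\tfrac12\,n\cdot p_a=-\frac{\sin\theta\sin\psi_a}{2\sqrt3}.
\label{cb}
\end{equation}

Integrating a wave with polarization tensor $e$ along both legs of each round trip gives the responses of the three Michelson combinations of Time-Delay Interferometry,
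\begin{align}
X_j&=e(u_{j+2},u_{j+2})\,I_{j,j+1}-e(u_{j+1},u_{j+1})\,I_{j,j+2},\nonumber\\
I_{jk}&=\int_0^1\cos[x(1-\sigma)]\,e^{ix\,n\cdot[(1-\sigma)p_j+\sigma p_k]}\,d\sigma .
\label{X}
\end{align}
Evaluating the integral reproduces the usual pair of sinc functions \cite{E1}. We have dropped a common phase and a common factor proportional to $x\sin x$. Throughout, a \emph{band} is an open interval of frequencies with $0<x<\pi$.

We use the equivalent channels
\[
A_\pm=\frac{1}{\pm i\sqrt3}\sum_j\omega^{\pm j}X_j,\qquad A_0=\frac1{x^2}\sum_jX_j .
\]
The first two span the usual $A$ and $E$ channels, and the third is proportional to $T$. Collecting the terms of each arm gives, for $\alpha=0,\pm1$,
\begin{equation}
A_\alpha=\sum_a e(u_a,u_a)\,w_{\alpha a},\qquad
w_{\alpha a}=\omega^{\alpha a}\int_{-1/2}^{1/2}K_\alpha(x,s)\,e^{ix(b_a+sc_a)}\,ds,
\label{A}
\end{equation}
where
\[
K_\pm=\cos\frac x2\cos xs\pm\frac{i}{\sqrt3}\sin\frac x2\sin xs,\qquad
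K_0=\frac{2}{x^2}\sin\frac x2\sin xs .
\]
These kernels are entire and even in $x$, with $K_\pm(0,s)=1$ and $K_0(0,s)=s$.

The antenna patterns are the sums of $A_\alpha\bar A_\beta$ over the two linear polarizations. Let
\begin{equation}
e_a=(e^++ie^\times)(u_a,u_a)=\tfrac14\left[(1+v)^2e^{-2i\psi_a}-2\sin^2\theta+(1-v)^2e^{2i\psi_a}\right].
\label{e}
\end{equation}
Then
\begin{align}
\F_{\alpha\beta}(x,n)&=\sum_{a,b}\Gamma_{ab}\,w_{\alpha a}\bar w_{\beta b}=\sum_{k\ge0}x^k\F^{(k)}_{\alpha\beta}(n),\label{F}\\
\Gamma_{ab}&=\mathrm{Re}(e_a\bar e_b)=2(u_a\cdot u_b-c_ac_b)^2-(1-c_a^2)(1-c_b^2).\nonumber
\end{align}
The series is entire in $x$, uniformly in $n$. Its coefficient $\F^{(k)}_{\alpha\beta}$ is a polynomial in $\zeta,\bar\zeta$ of degree at most $k+4$ and parity $(-1)^k$. It therefore contains only multipoles with $l\le k+4$ and $l\equiv k\pmod 2$. Since $\bar K_\alpha=K_{-\alpha}$ for real $x$, we also have
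\begin{equation}
\F_{\alpha\beta}(-x,n)=\F_{-\beta,-\alpha}(x,n).
\label{parity}
\end{equation}
In particular, $\F_{-+}$ and $\F_{++}+\F_{--}$ are even in $x$.

\paragraph{The lowest orders.}
Equation (\ref{A}) gives
\[
w_{\pm a}=\omega^{\pm a}(1+ixb_a)+O(x^2),\qquad w_{0a}=\frac{ixc_a}{12}(1+ixb_a)+O(x^3).
\]
The sum $\sum_a\omega^{\alpha a}e^{iq\psi_a}$ equals $3e^{iq\phi}$ if $q\equiv\alpha\pmod3$ and vanishes otherwise. For the complex polarization (\ref{e}) we thus obtain
\begin{align*}
A_+&=\tfrac34(1+v)^2e^{-2i\phi}+\tfrac{\sqrt3}{16}\,x\,(1-v)(3+v)\,\zeta+O(x^2),\\
A_-&=\tfrac34(1-v)^2e^{2i\phi}+O(x),\\
A_0&=\tfrac{i}{32}\,x\sin\theta\left[(1-v)^2e^{3i\phi}+(1+v)^2e^{-3i\phi}\right]-\tfrac{i\sqrt3}{96}\,x^2v\sin^2\theta+O(x^3).
\end{align*}
The reflection $v\to-v$ conjugates $e_a$ and leaves $w_{\alpha a}$ unchanged. Hence $\F_{\alpha\beta}$ is the part of $A_\alpha\bar A_\beta$ that is even in $v$:
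\begin{align}
\F^{(0)}_{++}=\F^{(0)}_{--}&=\tfrac9{16}(1+6v^2+v^4)=\tfrac95+\tfrac{18}7P_2(v)+\tfrac9{70}P_4(v),\label{F0a}\\
\F^{(0)}_{-+}&=\tfrac9{16}\,\zeta^4,\label{F0b}\\
\F^{(1)}_{++}&=\tfrac{3\sqrt3}{64}(3+v^2)(\zeta^3+\bar\zeta^3),\label{F1a}\\
\F^{(1)}_{0+}&=\tfrac{3i}{128}\left[\zeta^5+(1+6v^2+v^4)\bar\zeta\right],\label{F1b}\\
\F^{(2)}_{0+}&=\tfrac{i\sqrt3}{512}(3+v^2)\left[(1-v^2)\zeta^2+\bar\zeta^4\right].\label{F2}
\end{align}
Here $P_l$ is a Legendre polynomial. Every pattern with an index $0$ vanishes at $x=0$. Low-order expansions of this kind are known \cite{TK05,Bar22,ZL26}. For example, the $Y_{53}$ and $Y_{33}$ components of (\ref{F1a}) are in the ratio $1/(7\sqrt{11})$, as in equation (46) of \cite{ZL26}.

\paragraph{The highest multipole at every order.}
The multipole $l=k+4$ of $\F^{(k)}_{\alpha\beta}$ depends only on its terms of degree exactly $k+4$. We mark with a hat the series formed from these terms. It is obtained by replacing $\Gamma_{ab}$ with $c_a^2c_b^2$ and $K_\alpha(x,s)$ with $K_\alpha(0,s)$. It therefore factorizes:
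\[
\hat\F_{\alpha\beta}=\hat A_\alpha\overline{\hat A_\beta},\qquad
\hat A_\alpha=\sum_a\omega^{\alpha a}c_a^2\int_{-1/2}^{1/2}K_\alpha(0,s)\,e^{ix(b_a+sc_a)}ds .
\]
With $E_j=e^{ix\,n\cdot p_j}$, the two integrals needed are
\begin{align*}
c_a^2\int e^{ix(b_a+sc_a)}ds&=\frac{c_a(E_{a+2}-E_{a+1})}{ix},\\
c_a^2\int s\,e^{ix(b_a+sc_a)}ds&=\frac{c_a(E_{a+2}+E_{a+1})}{2ix}+\frac{E_{a+2}-E_{a+1}}{x^2}.
\end{align*}
Put $\epsilon_\pm=\sum_j\omega^{\pm j}E_j$. Summing over $a$ with the help of (\ref{cb}) gives
\[
\hat A_+=-\frac{\sqrt3}{2x}\,\bar\zeta\epsilon_-,\qquad
\hat A_-=\frac{\sqrt3}{2x}\,\zeta\epsilon_+,\qquad
\hat A_0=\frac{i}{4x}(\zeta\epsilon_-+\bar\zeta\epsilon_+).
\]
Now let $C_\beta=\sum_a\omega^{\beta a}\cos xc_a$ and $S=\sum_a\sin xc_a$. From $E_{a+2}\bar E_{a+1}=e^{ixc_a}$ we get $|\epsilon_\mp|^2=3-C_0\pm\sqrt3S$ and $\epsilon_+\bar\epsilon_-=2C_{-1}$. It follows that
\begin{align}
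x^2\hat\F_{++}&=\tfrac34\,\zeta\bar\zeta\,(3-C_0+\sqrt3S),\nonumber\\
x^2\hat\F_{-+}&=-\tfrac32\,\zeta^2C_{-1},\nonumber\\
x^2\hat\F_{0+}&=-\tfrac{i\sqrt3}8\left[\zeta^2(3-C_0+\sqrt3S)+2\zeta\bar\zeta\,C_{-1}\right],\nonumber\\
x^2\hat\F_{00}&=\tfrac18\left[\zeta^2C_1+\bar\zeta^2C_{-1}+\zeta\bar\zeta\,(3-C_0)\right].\label{top}
\end{align}

Define the \emph{top index} of $\F^{(l-4)}_{\alpha\beta}$ as the largest $q$ for which its $Y_{lq}$ component is non-zero.

\begin{lemma}\label{topindex}
(a) Let $l\ge6$ be even. Then $\F^{(l-4)}_{\alpha\beta}$ has top index $l$ for $\alpha\beta=00$, $-+$ or $0+$, according as $l\equiv0$, $1$ or $2\pmod3$.

(b) Let $l\ge5$ be odd, and let $q\ge3$ be the largest odd multiple of 3 not exceeding $l-2$. Then $\F^{(l-4)}_{0+}$, $\F^{(l-4)}_{++}$ and $\F^{(l-4)}_{+0}$ have top indices $q+2$, $q$ and $q-2$.
\end{lemma}

\begin{proof}
For $2j\le l$, the monomial $\zeta^{l-j}\bar\zeta^j$ equals $\zeta^{l-2j}(1-v^2)^j$ on the sphere. The last factor has degree exactly $2j$ in $v$, so the multipole $l$ of the monomial is a non-zero multiple of $Y_{l,l-2j}$. It is therefore enough to find the highest power of $\zeta$ at order $x^d$ in (\ref{top}), where $d=l-2$. By (\ref{cb}),
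\[
\sigma_\beta\equiv\sum_a\omega^{\beta a}c_a^d=\frac3{2^d}\sum_{j:\ d-2j\equiv\beta\ (\mathrm{mod}\ 3)}\binom dj\zeta^{d-j}\bar\zeta^j .
\]
For even $d$, the power $\zeta^l$ can come only from $\zeta^2\sigma_1$ in the channel $00$, from $\zeta^2\sigma_{-1}$ in $-+$, and from $\zeta^2\sigma_0$ in $0+$. It occurs when $d\equiv1,-1,0\pmod 3$ respectively, which is (a).

For odd $d$ only $S$ contributes. Since $\F_{+0}=\bar\F_{0+}$, the three patterns in (b) have highest-degree terms equal to non-zero multiples of $\zeta^2\sigma_0$, $\zeta\bar\zeta\sigma_0$ and $\bar\zeta^2\sigma_0$. The largest value of $d-2j$ in $\sigma_0$ is $q$.
\end{proof}

\section{The binary population and its cyclic spectra}
\label{population}

As in \cite{E1}, the binaries have random phases and orientations, and their masses and frequencies are independent of position. Let $\rho(y)$ be the probability density of their positions, with the Sun at $y=0$. We assume only that $\rho$ is bounded. The background is then unpolarized, and its power is $H(f)\,d\mu_\rho(n)$, where
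\begin{equation}
\int\varphi\,d\mu_\rho=\int\varphi\!\left(\frac y{|y|}\right)\frac{\rho(y)}{|y|^2}\,d^3y,
\qquad\text{that is,}\qquad
\frac{d\mu_\rho}{dn}=\int_0^\infty\rho(Dn)\,dD .
\label{column}
\end{equation}
The spectrum $H$ absorbs the factor dropped from (\ref{X}). More generally, a \emph{sky} will mean any finite real signed measure $\mu$ on the sphere. Its ecliptic multipoles are $\mu_{lm}=\int Y_{lm}\,d\mu$, and $\mu_l$ denotes all those of degree $l$. Reality gives $|\mu_{l,-m}|=|\mu_{lm}|$.

With suitable origins of time and longitude, the orientation of LISA is
\[
O(t)=R_z(\Omega t)R_y(\vartheta)R_z(-\Omega t),\qquad \vartheta=\pi/3,\quad \Omega=2\pi/\mathrm{year}
\]
\cite{TK05,Fu26}. In the adiabatic approximation the cross-spectral matrix of the data is \cite{TK05,MC26}
\begin{equation}
\Sigma_{\alpha\beta}(f,t)=H(f)\int\F_{\alpha\beta}(x,O(t)^{-1}n)\,d\mu(n)+N_{\alpha\beta}(f).
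\label{model}
\end{equation}
The matrix $N$ contains the stationary noise and any isotropic background. It is arbitrary, so the noises may be unequal and correlated. Equation (\ref{model}) neglects the flexing of the arms and the variation of $H$ across the orbital sidebands of a source. All our results refer to this model.

The cyclic spectra are the coefficients of $e^{ir\Omega t}$ in (\ref{model}),
\[
g^r_{\alpha\beta}(f)=H(f)\,G^r_{\alpha\beta}[\mu](x)+\delta_{r0}N_{\alpha\beta}(f).
\]
Each $G^r_{\alpha\beta}[\mu]$ is entire in $x$, and is the complex conjugate of $G^{-r}_{\beta\alpha}[\mu]$ for real $x$. We write $\G[\mu](x)=\sum_kx^k\G_k[\mu]$ for the array of all these functions with $r\ne0$. They are computed from the rotation law
\begin{equation}
\int Y_{lq}(O(t)^{-1}n)\,d\mu(n)=\sum_m d^l_{mq}\,\mu_{lm}\,e^{i(q-m)\Omega t},
\label{rot}
\end{equation}
where $d^l_{mq}=d^l_{mq}(\vartheta)$ is the Wigner matrix. The monopole contributes only to $r=0$.

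We need two standard identities \cite{VMK88}. With $\lambda_q=\sqrt{(l-q)(l+q+1)}$,
\begin{align}
d^l_{ml}&=\binom{2l}{l+m}^{1/2}\cos^{l+m}\frac\vartheta2\,\sin^{l-m}\frac\vartheta2\ \ne0,\label{edge}\\
2(q\cos\vartheta-m)\,d^l_{mq}&=\sin\vartheta\,\left(\lambda_q\,d^l_{m,q+1}+\lambda_{q-1}\,d^l_{m,q-1}\right).\label{rec}
\end{align}
Entries with $|q|<l$ can vanish at $\vartheta=\pi/3$. The following observation will prevent such zeros from hiding a multipole.

\begin{lemma}\label{three}
If $|q|\le l-2$, then $d^l_{m,q+2}$, $d^l_{mq}$ and $d^l_{m,q-2}$ are not all zero.
\end{lemma}

\begin{proof}
By (\ref{rec}), two adjacent zeros would make the whole row vanish, contrary to (\ref{edge}). So if the three entries vanish, then $d^l_{m,q\pm1}\ne0$. Equation (\ref{rec}) at $q+1$ and at $q-1$ then gives $m=(q+1)\cos\vartheta=(q-1)\cos\vartheta$. This is impossible because $\cos\vartheta\neq0$.
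\end{proof}

In the long-wavelength limit, equations (\ref{F0a}), (\ref{F0b}) and (\ref{rot}) give the relations of \cite{SC04} in our notation:
\begin{align}
G^{4-m}_{-+}[\mu](0)&=3\sqrt{\tfrac{2\pi}{35}}\;d^4_{m4}\,\mu_{4m},\label{lwl1}\\
G^{-m}_{++}[\mu](0)&=\tfrac95\,I\,\delta_{m0}+\tfrac{18}7\sqrt{\tfrac{4\pi}5}\;d^2_{m0}\,\mu_{2m}+\tfrac9{70}\sqrt{\tfrac{4\pi}9}\;d^4_{m0}\,\mu_{4m},\label{lwl2}
\end{align}
where $I=\int d\mu$. The first relation, for $m=-4,\dots,0$, determines $\mu_4$. The second then determines $\mu_{21}$ and $\mu_{22}$, because $d^2_{10}\propto\sin\vartheta\cos\vartheta$ and $d^2_{20}\propto\sin^2\vartheta$. Since $I$ and $\mu_{20}$ appear only at $r=0$,
\begin{equation}
\G_0[\mu]=0\quad\Longleftrightarrow\quad\mu_4=0\ \text{ and }\ \mu_{21}=\mu_{22}=0 .
\label{G0}
\end{equation}
We call a sky \emph{modulated} if $\G_0[\mu]\ne0$.

For an axially symmetric Galaxy this condition is very weak. Take Galactic axes at the Sun, with the first pointing to the symmetry axis and the third parallel to it. Let $Q_{ij}=\int(n_in_j-\delta_{ij}/3)\,d\mu$. Reflection in the plane containing the Sun and the symmetry axis gives $Q_{23}=0$. The contribution of $\mu_{20}$ to $Q_{23}$ is a non-zero multiple of $\mu_{20}\,k_2k_3$, where $k$ is the ecliptic pole. Its Galactic longitude and latitude are $96.4^\circ$ and $29.8^\circ$, so $k_2k_3\simeq0.43$. Hence
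\begin{equation}
Q_{23}=0\ \text{ fixes $\mu_{20}$ as a real-linear function of $\mu_{21}$ and $\mu_{22}$.}
\label{mirror}
\end{equation}
If such a sky is not modulated, its whole quadrupole vanishes. It is therefore modulated whenever the power-weighted mean of $\sin^2b$, where $b$ is the Galactic latitude, differs from the isotropic value $1/3$.

\section{Reconstruction of the sky distribution}
\label{inversion}

Because $H$ is unknown, the cyclic spectra give $\G[\mu](x)$ only up to a separate factor at each frequency. This turns out to be enough.

\begin{theorem}\label{sky}
Let $\mu$ be a modulated sky and $\mu'$ any sky. Suppose that $\G[\mu'](x)$ is a scalar multiple of $\G[\mu](x)$ at each frequency of a band. Then there are real constants $c$ and $\kappa$ such that
\[
d\mu'=c\,d\mu+\kappa\,dn .
\]
\end{theorem}

Every $\mu'$ of this form satisfies the hypothesis, so the conclusion cannot be strengthened.

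\begin{proof}
Since $\mu$ is modulated, one of the functions $G^r_{-+}[\mu]$ or $G^r_{++}[\mu]+G^r_{--}[\mu]$ with $r\ne0$ is non-zero at $x=0$. Call it $G[\mu]$. The array $G[\mu]\,\G[\mu']-G[\mu']\,\G[\mu]$ is entire and vanishes on the band, so it vanishes identically. Near $x=0$ we thus have
\[
\G[\mu']=h\,\G[\mu],\qquad h=\frac{G[\mu']}{G[\mu]}=\sum_kh_kx^k .
\]
By (\ref{parity}), $h_k=0$ for odd $k$. The constant $h_0$ is real, because the array contains the complex conjugate of each of its entries. The sky $\nu=\mu'-h_0\mu$ satisfies
\begin{equation}
\G_k[\nu]=\sum_{j=1}^kh_j\,\G_{k-j}[\mu],\qquad k=0,1,2,\dots
\label{order}
\end{equation}
We show by induction that $\nu_l=0$ for all $l\ge1$ and $h_k=0$ for all $k\ge1$.

Each step isolates the highest annual harmonic. Suppose that $\nu_l\ne0$, and let $M\ge0$ be the largest $|m|$ with $\nu_{lm}\ne0$. Consider a pattern whose multipole $l$ is $\sum_{q'\le q}a_{q'}Y_{lq'}$, with $a_q\ne0$. By (\ref{rot}), the contribution of $\nu_l$ to the harmonic $r=q+M$ is the single term
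\begin{equation}
a_q\,d^l_{-M,q}\,\nu_{l,-M}.
\label{lead}
\end{equation}
When $q=l$ this term is non-zero by (\ref{edge}). So if a pattern has a non-zero $Y_{ll}$ component, and $\nu_l$ contributes nothing to its harmonics $r\ge l$, then $\nu_l=0$.

\emph{Order 0.} Equation (\ref{order}) reads $\G_0[\nu]=0$. By (\ref{G0}), $\nu_4=0$ and $\nu_{2m}=0$ for $m\ne0$.

\emph{Order 1.} We have $\G_1[\nu]=0$, which involves $l=1,3,5$. The second term of (\ref{F1b}) has azimuthal index $-1$ and contributes only to $r\le4$. The first is proportional to $Y_{55}$. The harmonics $r\ge5$ therefore give $\nu_5=0$. The $Y_{33}$ component of (\ref{F1a}) is non-zero because $3+v^2>0$, so $\nu_3=0$. The $Y_{11}$ component of $\F^{(1)}_{+0}$, the conjugate of (\ref{F1b}), is non-zero because $1+6v^2+v^4>0$, so $\nu_1=0$.

\emph{Order 2.} We have $\G_2[\nu]=h_2\G_0[\mu]$. Only $\nu_{20}$ and $\nu_6$ remain on the left, and $\nu_{20}$ contributes only to $|r|\le2$. The right side vanishes in the channels $00$ and $0+$. By Lemma \ref{topindex}(a), the harmonics $r\ge6$ of the channel $00$ give $\nu_6=0$. The harmonic $r=2$ of the channel $0+$ is then $d^2_{02}\nu_{20}$ times the $Y_{22}$ component of (\ref{F2}). That component is non-zero because $(3+v^2)(1-v^2)>0$ for $|v|<1$. Hence $\nu_{20}=0$. The left side now vanishes, and $\G_0[\mu]\ne0$ forces $h_2=0$.

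\emph{Order $k\ge3$.} Put $l=k+4$. Assume that $h_1=\dots=h_{k-1}=0$ and $\nu_1=\dots=\nu_{l-1}=0$. Then $\G_k[\nu]=h_k\G_0[\mu]$, and the left side depends only on $\nu_l$.

If $l$ is even, use the channel given by Lemma \ref{topindex}(a). In the channels $00$ and $0+$ the right side vanishes. The channel $-+$ is needed only for $l\equiv1\pmod3$, hence for $l\ge10$, and there the right side vanishes for $r>8$ by (\ref{lwl1}). In every case the harmonics $r\ge l$ of the left side vanish. Thus $\nu_l=0$, and then $h_k=0$.

If $l$ is odd, then $h_k=0$ already. Suppose that $\nu_l\ne0$, and apply (\ref{lead}) to the three channels of Lemma \ref{topindex}(b). The harmonics concerned are $M+q+2$, $M+q$ and $M+q-2$. All are positive because $q\ge3$, so the three terms must vanish. This gives
\[
d^l_{-M,q+2}=d^l_{-M,q}=d^l_{-M,q-2}=0,
\]
which contradicts Lemma \ref{three}. Hence $\nu_l=0$, and the induction is complete.

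Finite sums of spherical harmonics are dense in the continuous functions on the sphere. The measure $\nu$ is therefore a multiple of $dn$.
\end{proof}

The proof uses only $0<\vartheta<\pi/2$ and holds for any armlength. It assumes no smoothness of the sky, which may contain point sources.

\section{Reconstruction of the Galactic density}
\label{density}

Theorem \ref{sky} leaves the monopole free, and (\ref{column}) integrates over distance. Axial symmetry removes both ambiguities.

For a distant axially symmetric galaxy the projected image determines the density only in the edge-on case \cite{GB96}. Binney and Gerhard \cite{BG96} showed that perspective helps for the Galactic bulge. Our observer is inside the distribution, and (\ref{column}) is the divergent-beam transform of tomography \cite{HSSW80}. The tools below come from that subject: a one-sided Fourier integral as in Tuy's inversion formula \cite{Tuy83}, and unique continuation (compare \cite{IM20}). We give a full proof because our data contain an unknown constant and the density need not vanish near the observer.

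\begin{theorem}\label{deproj}
Let $\rho$ be a real, bounded, integrable function, symmetric about an axis that does not pass through the Sun. If $d\mu_\rho=\kappa\,dn$ for a constant $\kappa$, then $\rho=0$ almost everywhere.
\end{theorem}

\begin{proof}
Use the Galactic axes of Section \ref{population}, with the distance to the symmetry axis as the unit of length. For a unit vector $\xi$ and $\varepsilon>0$ define
\[
J_\varepsilon(\xi)=\int\frac{\rho(y)\,d^3y}{(\xi\cdot y+i\varepsilon)^2}.
\]
We compute its limit first from the sky distribution and then from the symmetry.

Let $\varphi$ be a smooth function on the sphere. Let $\varphi_n(u)$ be its integral over azimuth on the circle $\xi\cdot n=u$, and put
\[
\Psi_\eta(n)=\int\frac{\varphi(\xi)\,d\xi}{(\xi\cdot n+i\eta)^2}=\int_{-1}^1\frac{\varphi_n(u)\,du}{(u+i\eta)^2}.
\]
Uniformly in $n$ we have $\varphi_n(u)=\varphi_n(0)+u\varphi_n'(0)+O(u^2)$. Also
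\[
\int_{-1}^1\frac{du}{(u+i\eta)^2}=-\frac2{1+\eta^2},\qquad
\int_{-1}^1\frac{u\,du}{(u+i\eta)^2}=\frac{2i\eta}{1+\eta^2}-2i\arctan\frac1\eta .
\]
So $\Psi_\eta(n)$ is bounded uniformly in $n$ and $\eta>0$, and has a limit $\Psi_0(n)$ as $\eta\to0$. The first integral also gives $\int\Psi_0\,dn=-4\pi\int\varphi\,d\xi$. Since $\rho/|y|^2$ is integrable, dominated convergence yields
\begin{equation}
\int\varphi J_\varepsilon\,d\xi=\int\frac{\rho(y)}{|y|^2}\,\Psi_{\varepsilon/|y|}\!\left(\frac y{|y|}\right)d^3y
\ \longrightarrow\ \int\Psi_0\,d\mu_\rho=-4\pi\kappa\int\varphi\,d\xi .
\label{limit}
\end{equation}

By axial symmetry, the Fourier transform
\[
F(k,\xi_3)=\int\rho(y)\,e^{ik(\xi\cdot y-\xi_1)}\,d^3y
\]
depends on $\xi$ only through $\xi_3$. It is bounded and continuous. The identity $w^{-2}=-\int_0^\infty ke^{ikw}dk$, valid for $\mathrm{Im}\,w>0$, gives
\begin{equation}
J_\varepsilon(\xi)=-\int_0^\infty k\,F(k,\xi_3)\,e^{ik(\xi_1+i\varepsilon)}\,dk .
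\label{onesided}
\end{equation}

Take a smooth $\chi$ with compact support in $(-1,1)$. Take a smooth $\psi$ of unit integral, supported so close to $0$ that $\chi(\xi_3)\psi(\xi_1-s)$ is supported in the open unit disc for all small real $s$. Set $\varphi=\xi_2\,\chi(\xi_3)\psi(\xi_1-s)$ on the hemisphere $\xi_2>0$ and $\varphi=0$ elsewhere. On that hemisphere $d\xi=d\xi_1d\xi_3/\xi_2$. Equation (\ref{onesided}) then gives $\int\varphi J_\varepsilon\,d\xi=-W(s+i\varepsilon)$, where
\[
W(s)=\int_0^\infty k\,\tilde\psi(k)F_\chi(k)\,e^{iks}\,dk,
\]
\[
\tilde\psi(k)=\int\psi(u)e^{iku}du,\qquad F_\chi(k)=\int\chi(u)F(k,u)\,du .
\]
Because $\tilde\psi$ decreases rapidly, $W$ is holomorphic in the upper half-plane and continuous up to the real axis. It tends to zero as $s\to i\infty$. By (\ref{limit}), it equals the constant $4\pi\kappa\int\chi$ on a real interval. Schwarz reflection and the identity theorem make $W$ constant, and its decay makes it zero.

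Uniqueness of the Fourier transform now gives $\tilde\psi F_\chi=0$ for $k>0$. The zeros of the entire function $\tilde\psi$ are isolated, so $F_\chi=0$. Since $\chi$ was arbitrary, $F=0$, and therefore $\rho=0$.
\end{proof}

The two theorems combine to give our main result.

\begin{theorem}\label{main}
Consider two models $(H,\rho,N)$ and $(H',\rho',N')$ of the form (\ref{column}), (\ref{model}). Let $\rho$ and $\rho'$ be bounded probability densities, symmetric about the same axis, which does not pass through the Sun. Let $\mu_\rho$ be modulated, and let $H$ and $H'$ be positive and continuous on a band. If all the cyclic spectra with $r\ne0$ agree on that band, then
\[
\rho'=\rho\ \text{ almost everywhere},\qquad H'=H\ \text{ on the band}.
\]
If the spectra with $r=0$ agree as well, then $N'=N$ on the band.
\end{theorem}

\begin{proof}
On the band, $\G[\mu_{\rho'}]=(H/H')\,\G[\mu_\rho]$. By Theorem \ref{sky}, the sky of $\rho'-c\rho$ is isotropic for some constant $c$. Theorem \ref{deproj} gives $\rho'=c\rho$, and normalization gives $c=1$. The entire array $\G[\mu_\rho]$ is non-zero at $x=0$, so it vanishes only at isolated points. Thus $H'=H$ away from those points, and on the whole band by continuity. Subtracting the common Galactic term from the zero-order spectra gives $N'=N$.
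\end{proof}

The modulation therefore fixes the Galactic monopole, even though the monopole produces no modulation itself. The remainder $N$ is the sum of the noise and any isotropic background. These two cannot be separated from each other in the model (\ref{model}).

\section{Consequences for the analysis of the background signal}
\label{analysis}

An actual analysis will use a Galactic model with finitely many parameters. Our results exclude exact degeneracies in every axially symmetric model of this kind, however flexible.

\begin{proposition}\label{fisher}
Let $\rho$ and $H$ be as in Theorem \ref{main}. Let $\rho$ belong to a $p$-parameter family of probability densities with the same axis, differentiable in $L^1\cap L^\infty$ and with linearly independent derivatives. Suppose the data are Gaussian with positive definite $\Sigma$. Then the band contains at most $p$ frequencies whose joint Fisher matrix over one year is non-singular, even when $H$ and $N$ are free parameters at each frequency.
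\end{proposition}

\begin{proof}
The Fisher form is a positive multiple of $\sum_f\int dt\,\mathrm{tr}[(\Sigma^{-1}\delta\Sigma)^2]$, and it vanishes only if $\delta\Sigma=0$. Discard the isolated points at which $\G[\mu_\rho]$ vanishes. At each remaining $x$, let $V_x$ be the space of tangent vectors $\delta\rho$ for which $\G[\mu_{\delta\rho}](x)$ is a real multiple of $\G[\mu_\rho](x)$.

A vector lying in every $V_x$ is a multiple of $\rho$, by Theorems \ref{sky} and \ref{deproj} applied on a sub-band. It is then zero, since $\int\delta\rho=0$. The tangent space has dimension $p$, so at most $p$ of the $V_x$ already have zero intersection. At those frequencies $\delta\Sigma=0$ implies $\delta\rho=0$, then $\delta H=0$, and finally $\delta N=0$.
\end{proof}

Non-singularity persists under sufficiently small changes of the response, so this conclusion does not rest on exactly equal arms. Strong correlations, such as those between the bulge parameters in \cite{MC26}, may of course remain.

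Theorem \ref{main} uses all the multipoles to fix the monopole. For a thin disc the multipoles $l=2$ and $l=4$ already give a good approximation.

\begin{proposition}\label{mono}
Work in the long-wavelength limit at a single frequency, and absorb $H$ into the non-negative sky $\mu$. Suppose that $\mu$ is symmetric under reflection in the plane containing the Sun and the Galactic axis. Then
\[
\hat I=-\frac47\int\left[5P_2(\sin b)+2P_4(\sin b)\right]d\mu
\]
is a fixed linear combination of the cyclic spectra with $r\ne0$, and the total power $I$ satisfies
\begin{equation}
I-\hat I=5\int\sin^4b\;d\mu\ \ge0 .
\label{bias}
\end{equation}
\end{proposition}

\begin{proof}
Equations (\ref{lwl1}), (\ref{lwl2}) and (\ref{mirror}) express $\mu_4$ and $\mu_2$, and hence $\hat I$, linearly in those spectra. Equation (\ref{bias}) follows from the identity $5s^4=1+\frac{20}7P_2(s)+\frac87P_4(s)$.
\end{proof}

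Substituting $\hat I$ for $I$ in (\ref{lwl2}) estimates the Galactic part of the zero-order spectrum with no noise model and no density profile. The sky may differ from one frequency to the next. The error has no term quadratic in the thickness of the disc. For a Gaussian spread of $0.1$ rad in latitude, the relative bias is at most $15\times(0.1)^4$, or $0.15$ percent. Nearby binaries at high latitude increase it: an isotropic fraction of the power adds that same fraction to the bias. Statistical errors come in addition.

Finally, two limits apply to any reconstruction of the sky.

\begin{proposition}\label{limits}
(a) At each frequency there is a non-zero sky, with only odd multipoles $l\le23$, whose contribution to $\Sigma$ vanishes at all times.

(b) Let two non-negative skies of unit total power have the same multipoles for $l\le l_0$, where $l_0\ge4$. Then their contributions to any auto- or cross-spectrum of the $X_j$ differ at all times by at most
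\[
8H(f)\,\frac{x^{l_0-3}}{(l_0-3)!}.
\]
\end{proposition}

\begin{proof}
(a) By (\ref{X}), the inversion $n\to-n$ conjugates the antenna patterns of the $X_j$. An odd sky therefore gives a purely imaginary Hermitian matrix, which consists of three real functions of time. For $l\le23$ these are trigonometric polynomials of degree at most $46$, by (\ref{rot}). They have $3\times93=279$ real coefficients, whereas the odd skies with $l\le23$ form a space of dimension $300$.

(b) Each pattern of the $X_j$ is a sum of four terms. Each term is $\Gamma_{ab}$ times an average of $e^{ix\,n\cdot(y-y')}$, with $|y-y'|\le1$ and a weight of modulus at most one. Moreover $|\Gamma_{ab}|\le1$. The Taylor terms of the exponential through degree $l_0-4$ give polynomials of degree at most $l_0$, on which the two skies agree. The remainder is at most $x^{l_0-3}/(l_0-3)!$, and the difference of the skies has total variation at most $2$.
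\end{proof}

Part (a) shows that Theorem \ref{sky} fails if the sky may vary freely with frequency. This matters because subtracting the resolved binaries makes the residual sky depend on frequency, and need not preserve axial symmetry. The Galactic bar also breaks that symmetry. Theorem \ref{sky} allows for a bar, but Theorem \ref{main} does not.

Part (b) shows that fine structure is very hard to measure. For $L=2.5\times10^6$ km and $f=3$ mHz we have $x\simeq0.16$. Two skies that agree through $l=7$ then differ in their spectra by at most about $2\times10^{-4}$ of the isotropic level $6H/5$. The terms neglected in (\ref{model}) would have to be included at that accuracy, and a mission of a few years will measure only the lowest multipoles. We have not derived a rate of convergence for the reconstruction from noisy data.

Within the model, however, the restriction to low multipoles is a matter of precision only. The cyclic spectra of non-zero order contain every anisotropic multipole of the WD-WD background. For an axially symmetric Galaxy they determine the spectrum of the binaries and their entire spatial distribution.

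\begin{thebibliography}{99}
\bibitem{HBW90} Hils D, Bender P L and Webbink R F 1990 \emph{Astrophys. J.} \textbf{360} 75
\bibitem{NYP01} Nelemans G, Yungelson L R and Portegies Zwart S F 2001 \emph{Astron. Astrophys.} \textbf{375} 890
\bibitem{E1} Edlund J A, Tinto M, Kr\'olak A and Nelemans G 2005 Simulation of the White Dwarf --- White Dwarf galactic background in the LISA data \emph{Class. Quantum Grav.} \textbf{22} S913
\bibitem{E2} Edlund J A, Tinto M, Kr\'olak A and Nelemans G 2005 \emph{Phys. Rev.} D \textbf{71} 122003 (gr-qc/0504112)
\bibitem{GP97} Giampieri G and Polnarev A G 1997 \emph{Mon. Not. R. Astron. Soc.} \textbf{291} 149
\bibitem{UV01} Ungarelli C and Vecchio A 2001 Studying the anisotropy of the gravitational wave stochastic background with LISA, astro-ph/0106538
\bibitem{C01} Cornish N J 2001 Mapping the gravitational wave background, astro-ph/0105374
\bibitem{SC04} Seto N and Cooray A 2004 LISA measurement of gravitational wave background anisotropy: hexadecapole moment via a correlation analysis, astro-ph/0403259
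\bibitem{KT05} Kudoh H and Taruya A 2005 \emph{Phys. Rev.} D \textbf{71} 024025
\bibitem{TK05} Taruya A and Kudoh H 2005 \emph{Phys. Rev.} D \textbf{72} 104015 (gr-qc/0507114)
\bibitem{T06} Taruya A 2006 \emph{Phys. Rev.} D \textbf{74} 104022
\bibitem{Co20} Contaldi C R \emph{et al} 2020 Maximum likelihood map-making with the Laser Interferometer Space Antenna, arXiv:2006.03313
\bibitem{Ba21} Banagiri S \emph{et al} 2021 Mapping the gravitational-wave sky with LISA: a Bayesian spherical harmonic approach, arXiv:2103.00826
\bibitem{Bar22} Bartolo N \emph{et al} 2022 Probing anisotropies of the stochastic gravitational wave background with LISA, arXiv:2201.08782
\bibitem{AC14} Adams M R and Cornish N J 2014 \emph{Phys. Rev.} D \textbf{89} 022001 (arXiv:1307.4116)
\bibitem{BML20} Breivik K, Mingarelli C M F and Larson S L 2020 \emph{Astrophys. J.} \textbf{901} 4
\bibitem{CRM24} Criswell A W, Rieck S and Mandic V 2024 Templated anisotropic analyses of the LISA Galactic foreground, arXiv:2410.23260
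\bibitem{Po24} Pozzoli F \emph{et al} 2024 Cyclostationary signals in LISA: a practical application to Milky Way satellites, arXiv:2410.08274
\bibitem{MC26} Mathur S and Cornish N J 2026 Time-frequency analysis for LISA: Galactic foreground modulation, arXiv:2610.07977
\bibitem{ZL26} Zhou K and Li J 2026 Anisotropic overlap reduction functions for arbitrary equal-arm TDI channels, arXiv:2610.40548
\bibitem{Fu26} Fumagalli J, Cusin G, Pitrou C and Tasinato G 2026 Probing the kinematic dipole with LISA: an analytical treatment, arXiv:2604.08968
\bibitem{VMK88} Varshalovich D A, Moskalev A N and Khersonskii V K 1988 \emph{Quantum Theory of Angular Momentum} (Singapore: World Scientific) chapter 4
\bibitem{GB96} Gerhard O and Binney J 1996 \emph{Mon. Not. R. Astron. Soc.} \textbf{279} 993
\bibitem{BG96} Binney J and Gerhard O 1996 \emph{Mon. Not. R. Astron. Soc.} \textbf{279} 1005
\bibitem{HSSW80} Hamaker C, Smith K T, Solmon D C and Wagner S L 1980 \emph{Rocky Mountain J. Math.} \textbf{10} 253
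\bibitem{Tuy83} Tuy H K 1983 \emph{SIAM J. Appl. Math.} \textbf{43} 546
\bibitem{IM20} Ilmavirta J and M\"onkk\"onen K 2019 Unique continuation of the normal operator of the X-ray transform and applications in geophysics, arXiv:1909.05585
\end{thebibliography}

\end{document}
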